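\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tangent planes of non-scattering obstacles]{Tangent planes of non-scattering obstacles and the failure of $C^1$ regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the boundary of a penetrable obstacle in $\R^n$ that fails to scatter some incident wave, with no smoothness assumption on the obstacle and no restriction on the zeros of the wave. If the contrast is H\"older continuous and nonzero, then outside a set of Hausdorff dimension at most $n-3$ every boundary point has a tangent plane or is a point of full density. The tangent planes need not vary continuously. In every dimension $n\ge2$ we construct a non-scattering Lipschitz obstacle with smooth contrast whose boundary fails to be $C^1$ on a set of positive surface measure.
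\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Fix $k>0$ and a potential $q=h\chi_D$, where $D\subset\R^n$ is bounded and $h\in L^\infty(D)$ is the contrast. An incident wave is a solution $u_0\not\equiv0$ of $(\Delta+k^2)u_0=0$ in $\R^n$. We say that $q$ \emph{does not scatter} $u_0$ if
\[
(\Delta+k^2+q)(u_0+w)=0\quad\text{in }\R^n
\]
for an outgoing $w$ whose far field pattern vanishes. We ask what this implies about $\p D$.

Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} showed that a rectangular corner scatters every wave. Other corners, edges and certain cones were treated in \cite{PSV,EH,BP}; see the survey \cite{CVs}. Some continuity of $h$ is needed for such results \cite{DDFL}. Free boundary methods, introduced in \cite{CV,SS21}, apply to much rougher sets, but at points where $u_0\ne0$. Near such a point a Lipschitz boundary must be $C^1$, and outward cusps are impossible (see also \cite{HV}).

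The closest earlier work is that of Salo and Shahgholian \cite{SS}, who allow $u_0$ to vanish. They prove that a non-scattering planar obstacle which is convex or piecewise $C^1$ must be $C^1$, and that a non-scattering Lipschitz obstacle in $\R^n$ has no $C^1$ edges. The passage from blowups to local regularity at zeros of $u_0$ is posed as a problem in \cite[Section 1.4]{SS} and again in \cite[Section 5]{KSS}. Our first theorem removes the a priori assumptions on the shape of $D$ in all dimensions.

\begin{Definition}
An \emph{obstacle} is a bounded open set $D=\operatorname{int}\ol D$ such that $\R^n\setminus\ol D$ is connected. A boundary point $y$ of an open set $D$ is \emph{flat} if there is a unit vector $\nu$ such that, for each $\eps>0$ and all small $r$,
\[
\{x\in B_r: x\cdot\nu>\eps r\}\subset (D-y)\cap B_r\subset\{x\cdot\nu>-\eps r\}.
\]
It is \emph{full} if $|B_r(y)\setminus D|=o(r^n)$. We write $\Sigma(D)$ for the set of boundary points that are neither flat nor full.
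\end{Definition}

\begin{Theorem}\label{thm_main}
Let $D\subset\R^n$, $n\ge2$, be an obstacle and let $h\in L^\infty(D)$. Let $\Omega$ be an open set such that $h$ is H\"older continuous and nowhere zero on $\ol D\cap\Omega$. If $h\chi_D$ does not scatter some incident wave, then $\Sigma(D)\cap\Omega$ is empty for $n=2$, at most countable for $n=3$, and of Hausdorff dimension at most $n-3$ for $n\ge4$. Moreover, $D$ has positive lower density at every point of $\p D\cap\Omega$.
\end{Theorem}

A planar corner belongs to $\Sigma(D)$, and an edge is a subset of $\Sigma(D)$ of dimension $n-2$. Hence Theorem \ref{thm_main} contains \cite[Theorems 1.2 and 1.4]{SS}. It also shows that a single outward cusp always scatters, in any dimension. Full points cannot be excluded, since inward cusps occur \cite{SS21,KSS}. A Lipschitz obstacle has no full points, so if it is non-scattering then its boundary is differentiable outside a set of codimension three.

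One would like to replace ``flat'' by ``$C^1$'', at least in the plane or outside a small set. This is not possible. By a Cantor set we mean a nonempty compact, perfect and nowhere dense subset of $\R$.

\begin{Theorem}\label{thm_example}
Let $n\ge2$, $k>0$, and let $K\subset\R$ be a Cantor set. There are $\rho_0>0$, a Lipschitz obstacle $D\subset\R^n$, and a real $h\in C^\infty(\ol D)$ with no zeros on $\p D$, such that:
\begin{itemize}
\item $h\chi_D$ does not scatter some incident wave;
\item every point of $\p D$ is flat;
\item $\p D$ contains $\Gamma=K\times\{x'\in\R^{n-1}:|x'|=\rho_0\}$, is $C^\infty$ outside $\Gamma$, and is not $C^1$ near any point of $\Gamma$.
\end{itemize}
\end{Theorem}

If $|K|>0$, then $\Gamma$ has positive surface measure. In particular \cite[Theorem 1.2]{SS} does not extend to planar Lipschitz domains.

\subsection{Free boundary problem}

If the far field pattern vanishes, Rellich's lemma and unique continuation give $w=0$ outside $\ol D$. This leads to the local problem
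\begin{equation}\label{fbp}
(\Delta+b)w=hu_0\chi_D\ \text{ in }\Omega,\qquad w=|\nabla w|=0\ \text{ in }\Omega\setminus D,
\end{equation}
where the sign of $h$ has been changed. In \eqref{fbp} we always assume the following. The set $\Omega$ is a ball, $D$ is open, $w\in C^1(\Omega)$ and $b\in L^\infty(\Omega)$. The function $h\in C^\alpha(\ol\Omega)$, $0<\alpha<1$, has no zeros, and $u_0\not\equiv0$ solves $(\Delta+k^2)u_0=0$ in $\R^n$ for some $k\ge0$. Functions may be complex valued.

\subsection{Main results in free boundary theory}

Let $m=m(y)$ be the order of vanishing of $u_0$ at $y$. Then $(hu_0)(y+x)=H_y(x)+O(|x|^{m+\alpha})$, where $H_y\not\equiv0$ is a harmonic homogeneous polynomial of degree $m$. We set
\[
w_{y,r}(x)=\frac{w(y+rx)}{r^{m+2}},\qquad D_{y,r}=\frac{D-y}{r},\qquad X=x\cdot\nabla-(m+2),
\]
so that $r\p_rw_{y,r}=Xw_{y,r}$. Limits of $w_{y,r}$ along sequences $r\to0$ are called \emph{blowups}. The index $y$ is dropped when $y=0$, and $\|\cdot\|$ is the norm of $L^2(B_1)$.

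\begin{Theorem}\label{thm_fb}
Let $w$ solve \eqref{fbp}, and suppose that $y\in\p D\cap\Omega$ is not full. Then:
\begin{enumerate}
\item[(a)] \emph{(Optimal decay)} $|w(y+x)|\le C|x|^{m+2}$ for small $x$.
\item[(b)] \emph{(Nondegeneracy)} $c\le|D\cap B_r(y)|/|B_r|\le1-c$ for some $c>0$ and all small $r$.
\item[(c)] \emph{(Homogeneity)} $\|Xw_{y,r}\|\to0$ as $r\to0$.
\item[(d)] \emph{(Uniqueness)} Unless $y$ lies in an exceptional set, the blowup at $y$ is unique, it depends on at most two variables, its support is a half space, and $y$ is flat. The exceptional set is empty for $n=2$, at most countable for $n=3$, and of dimension at most $n-3$ for $n\ge4$.
\end{enumerate}
\end{Theorem}

For Lipschitz domains, (a) and (c) are contained in \cite[Theorem 1.7]{SS}. The main point is (d) for $n\ge3$. Federer's dimension reduction gives one half space blowup outside a set of dimension $n-3$, but says nothing about the other scales. To control them we use the fact that $Xw$, and the derivatives of $w$ in the directions along which $H_y$ is constant, almost solve a linear Dirichlet problem in $D$. A three-annulus argument in the spirit of Simon \cite{Simon} shows that their size either decays like a power or varies slowly. Slow variation of the derivatives can then be excluded along a single sequence of scales.

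The next result shows that the $C^1$ question of \cite[Section 1.4]{SS} has a negative answer once the right hand side is perturbed by a term that vanishes to infinite order on $\p D$.

\begin{Theorem}\label{thm_model}
There are a Lipschitz epigraph $D\subset\R^2$, with $0\in\p D$ and arbitrarily small Lipschitz constant, and functions $w\in C^1(\R^2)$ and $R\in C^\infty(\R^2)$ vanishing outside $D$, such that $\Delta w=(x_2+R)\chi_D$ and $\p D$ is not $C^1$ near $0$.
\end{Theorem}

\subsection{Open problems}

This article does not decide whether the dimension $n-3$ is attained, whether the exceptional set is rectifiable, or whether blowups are unique at exceptional points. The contrast in Theorem \ref{thm_example} is not real-analytic, and we do not claim that $k^2+h$ is positive there; see Remark \ref{rem_index}.

\subsection*{Organization of article}

Section \ref{sec_decay} proves nondegeneracy and the decay rate. Section \ref{sec_blowup} studies blowups and the linearized problem, and Section \ref{sec_unique} proves uniqueness of blowups. Section \ref{sec_block} contains the local construction behind the examples. The main theorems are proved in Section \ref{sec_proofs}.

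\section{Nondegeneracy and optimal decay rate}\label{sec_decay}

In Sections \ref{sec_decay}--\ref{sec_unique}, $w$ solves \eqref{fbp}. Thus $w\in W^{2,p}_\loc$ for all $p<\infty$. We often use that the gradient of a Sobolev function vanishes a.e.\ on its zero set, and we pass to subsequences without relabelling.

\begin{Lemma}\label{lem_remez}
There are $C,N$ such that for every sufficiently small ball $B=B_r(x)\subset\Omega$ and every measurable $A\subset B$,
\[
\Big(\frac{|A|}{|B|}\Big)^N\sup_B\,(|u_0|+r|\nabla u_0|)^2\le\frac C{|B|}\int_A|u_0|^2 .
\]
\end{Lemma}

\begin{proof}
By analyticity the order of vanishing of $u_0$ on $\ol\Omega$ is at most some $M\ge1$, and $\sup_B|u_0|\ge cr^M$. Hence $f=u_0(x+r\,\cdot)/\sup_B|u_0|$ differs by $O(r)$ in $C^{M+1}(B_2)$ from a polynomial of degree at most $M$ with norm comparable to $1$. This bounds $\nabla f$. It also shows that each point of $B_1$ has a neighbourhood of fixed size on which the real or imaginary part of some directional derivative $\p_e^lf$, $l\le M$, stays away from zero. The one-dimensional sublevel set estimate on lines parallel to $e$ gives $|\{|f|<t\}\cap B_1|\le Ct^{1/M}$. The claim follows with $N=2M+1$.
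\end{proof}

\begin{Lemma}\label{lem_compact}
Let $z_j$ lie in a compact subset of $\Omega$, let $r_j\to0$ and $N_j>0$, and put
\[
w_j=\frac{w(z_j+r_j\,\cdot)}{N_jr_j^2},\qquad f_j=\frac{(hu_0)(z_j+r_j\,\cdot)}{N_j},\qquad D_j=D_{z_j,r_j}.
\]
Suppose that $(w_j)$ is locally bounded and that $f_j$ converges locally uniformly to a polynomial $P\not\equiv0$. Then along a subsequence $w_j\to v$ in $C^1_\loc$, $\chi_{D_j}\to\chi_{\{v\ne0\}}$ in $L^1_\loc$, and $\Delta v=P\chi_{\{v\neq0\}}$. Each compact subset of $\{|v|+|\nabla v|>0\}$ is eventually contained in $D_j$. Each compact set disjoint from $\operatorname{supp}v$ is eventually disjoint from $\ol{D_j}$.
\end{Lemma}

\begin{proof}
The sequence is bounded in $W^{2,p}_\loc$. If $\chi$ is a weak limit of $\chi_{D_j}$, then $\Delta v=P\chi$. Clearly $\chi=1$ on $\{v\ne0\}$, and $\Delta v=0$ a.e.\ on $\{v=0\}$. This gives everything except the last claim. For that we may assume $v=0$ in $B_1$, and we must show that $D_j\cap B_{1/2}=\emptyset$ for large $j$.

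Write $f_j=h_ju_j$, where $h_j\to1$ uniformly and $u_j$ is a multiple of the rescaled $u_0$. Put
\[
I(t)=\int_{B_t}\big(|u_j|^2\chi_{D_j}+|\nabla^2w_j|^2\big),\qquad \omega(t)=|D_j\cap B_t|.
\]
We claim that
\begin{equation}\label{degiorgi}
I(s)\le C\,\frac{\omega(t)^{1/n}}{t-s}\,I(t),\qquad \tfrac12\le s<t\le1.
\end{equation}
Let $\ell=(2\omega(t)/|B_1|)^{1/n}$ and $B'=B_{(s+t)/2}$. We may assume $0<\ell<(t-s)/2$. Every point of $D_j\cap B'$ is the centre of a ball of radius $\rho\le\ell$, exactly half of which lies in $D_j$. In the $L^2$ norm of this ball, Poincar\'e's inequality and Lemma \ref{lem_remez} give
\[
\|w_j\|_2\le C\rho\|\nabla w_j\|_2\le C\rho^2\|\nabla^2w_j\|_2,\qquad \|u_j\|_2+\rho\|\nabla u_j\|_2\le C\|u_j\chi_{D_j}\|_2 .
\]
By the Besicovitch covering theorem,
\[
\int_{B'}\big(\ell^{-4}|w_j|^2+\ell^{-2}|\nabla w_j|^2+\ell^{-2}|w_ju_j|+\ell^{-1}|w_j\nabla u_j|\big)\le CI(t).
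\]
Let $\varphi\in C_c^\infty(B')$ be a standard cutoff equal to $1$ on $B_s$. Testing the equation with $\ol{u_j}\varphi^2$, and moving both derivatives off $w_j$, we get
\[
\int|u_j|^2\chi_{D_j}\varphi^2\le C\ell(t-s)^{-1}I(t).
\]
The identity $\int|\nabla^2(\varphi w_j)|^2=\int|\Delta(\varphi w_j)|^2$ now yields \eqref{degiorgi}.

As $j\to\infty$ we have $I(1)\le C$ and $\omega(1)\to0$, so $I(3/4)\to0$. Lemma \ref{lem_remez} gives $\omega(t)\le CI(t)^{1/N}$. For $t_i=\frac12+2^{-i}$, $i\ge2$, we obtain $I(t_{i+1})\le C2^iI(t_i)^{1+1/(nN)}$. De Giorgi's iteration shows that $I(1/2)=0$ for large $j$. Hence the open set $D_j\cap B_{1/2}$ is empty.
\end{proof}

The next proof combines Weiss's formula \cite{Weiss}, in the form used in \cite{SS}, with the device of splitting off a harmonic polynomial at each scale \cite{ALS}.

\begin{Lemma}\label{lem_decay}
Parts \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{thm_fb} hold.
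\end{Lemma}

\begin{proof}
Let $y=0$. Suppose that $|\Delta w|\le C|x|^l$ near $0$ for an integer $l\ge0$. Then
\begin{equation}\label{expansion}
|w-P-Q_r|\le Cr^{l+2}\quad\text{in }B_{2r},
\end{equation}
where $P$ is a harmonic polynomial of degree at most $l+1$, and $Q_r$ is harmonic and homogeneous of degree $l+2$ with coefficients $O(|\log r|)$. To see this, write $w$ as a harmonic function plus a Newtonian potential, with integration variable $z$. Subtract from the kernel its Taylor polynomial in $x$, of degree $l+1$ for $|z|<4r$ and of degree $l+2$ for $|z|>4r$. Both remainders integrate to $O(r^{l+2})$.

If $P\neq0$, suitable rescalings of $w$ converge uniformly to the lowest homogeneous part of $P$, and $0$ is full. Thus $P=0$. If $l<m$, the equation now gives $|\Delta w|\le C|x|^{l+1}$. Starting from $l=0$ we reach \eqref{expansion} with $l=m$ and $P=0$. Therefore $\Delta w_r=H\chi_{D_r}+O(r^\alpha)$ in $B_2$, and the functions $z_r=w_r-Q_r$ are precompact in $C^1(\ol B_1)$.

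Let
\[
W(v)=\int_{B_1}\big(|\nabla v|^2+2\re(\ol Hv)\big)-(m+2)\int_{\p B_1}|v|^2 .
\]
Since $Xw_r=0$ outside $D_r$, integration by parts gives
\[
r\frac d{dr}W(w_r)=2\int_{\p B_1}|Xw_r|^2+O(r^\alpha|\log r|).
\]
Since $Q_r$ is harmonic, homogeneous of degree $m+2$ and orthogonal to $H$, we have $W(w_r)=W(z_r)$, which is bounded. Hence $W(w_r)$ has a limit $W_0$, and $\int_{\p B_1}|Xw_r|^2$ is integrable with respect to $dr/r$ near $0$. This implies (c).

Take any sequence $r\to0$ along which $z_r\to z$ and $\chi_{D_r}\rightharpoonup\chi$ in $B_1$. Then $Xz=0$ and $\Delta z=H\chi$. Green's formula gives
\[
\int_{B_1}|H|^2\chi=2(2m+n+2)\int_{B_1}\ol Hz.
\]
If $\|Q_r\|\to\infty$ along the sequence, then $\chi=1$, and we put $v=z$. If $Q_r\to Q$, we put $v=z+Q$. In both cases $v\chi=v$, so
\[
W_0=W(v)=\re\int_{B_1}\ol Hv=\frac1{2(2m+n+2)}\int_{B_1}|H|^2\chi .
\]
Consequently, if $\chi=1$ along one sequence, then $\chi=1$ along all sequences and $0$ is full. It follows that $Q_r$ is bounded, which is (a), and that the upper bound in (b) holds. If the lower bound failed, some blowup would vanish. Lemma \ref{lem_compact} would then give $0\notin\ol D$.
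\end{proof}

\section{Blowup solutions}\label{sec_blowup}

\subsection{Planar solutions}

The first lemma is the classification of \cite[Section 3.3]{SS}. We include the short argument (compare \cite[Theorem 3]{KSS}), since we will perturb it later.

\begin{Lemma}\label{lem_planar}
Let $H\not\equiv0$ be a harmonic homogeneous polynomial of degree $m$. Suppose that $v\in C^1(\R^n)$ satisfies
\begin{equation}\label{cone}
Xv=0,\qquad\Delta v=H\chi_{\{v\ne0\}},\qquad v\not\equiv0,\qquad|\{v=0\}|>0 .
\end{equation}
If $v$ is invariant along a subspace $L$ of dimension $n-2$, then so is $H$, and $S=\{|v|+|\nabla v|>0\}$ is an open half space with $L\subset\p S$.
\end{Lemma}

\begin{proof}
The first claim holds because $H=\Delta v$ on an open set. In polar coordinates on $L^\perp$ write $v=\rho^{m+2}\varphi(\theta)$. Rotate so that a given component of $\{|\varphi|+|\varphi'|>0\}$ is $(-t/2,t/2)$. On this arc
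\[
\varphi''+(m+2)^2\varphi=a_+\cos m\theta+a_-\sin m\theta.
\]
Testing with $\cos(m+2)\theta$ and $\sin(m+2)\theta$ gives $a_\pm\big((m+1)\sin t\pm\sin(m+1)t\big)=0$. For $m\geq1$ we have $|\sin(m+1)t|<(m+1)|\sin t|$ unless $\sin t=0$, and for $m=0$ we have $a_+\ne0$. So every component has length $\pi$ or $2\pi$. By \eqref{cone} there is exactly one, and it has length $\pi$.
\end{proof}

We call such a $v$ \emph{planar}, with axis $L$. It is determined by $H$ and $S$. We use coordinates with $L=\{x_1=x_2=0\}$, $S=\{x_2>0\}$ and $x_1+ix_2=\rho e^{i\theta}$.

Let $\mathcal H(S)$ consist of the functions $\chi_SU$, where $U$ is harmonic in a ball centred at $0$ and odd across $\p S$. Each $U\in\mathcal H(S)$ is a sum of homogeneous terms $U^{(l)}$ of degrees $l\ge1$, which are orthogonal on balls centred at $0$. A term $U^{(l)}$ that is invariant along $L$ is a multiple of
\[
\psi_l=\chi_S\,\rho^l\sin l\theta .
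\]

\subsection{Uniform sets}

Put $T_y=\{e\in\R^n:\p_eH_y=0\}$.

\begin{Definition}
A compact set $E\subset\p D\cap\Omega$ is \emph{uniform} if $m(y)$ and $\dim T_y$ are constant on $E$ and parts (a)--(c) of Theorem \ref{thm_fb} hold uniformly for $y\in E$. A point $y\in E$ is \emph{spanning} if there are $r_j\to0$ and $y_j^i\in E$ such that the limits
\begin{equation}\label{spanning}
\xi^i=\lim_{j\to\infty}(y_j^i-y)/r_j,\qquad 1\le i\le n-2,
\end{equation}
exist, lie in $B_{1/2}$ and are linearly independent.
\end{Definition}

\begin{Lemma}\label{lem_uniform}
Let $A\subset\p D\cap\Omega$ be a Borel set with no full points. Suppose that $A$ is nonempty if $n=2$, uncountable if $n=3$, and of dimension greater than $n-3$ if $n\ge4$. Then $A$ contains a uniform set with a spanning point.
\end{Lemma}

\begin{proof}
For $n=2$ take a single point. Otherwise $A$ carries a nonatomic probability measure $\sigma$. For $n\ge4$, Frostman's lemma \cite[Theorem 8.8]{Mattila} lets us assume $\sigma(B_r(x))\le Cr^s$ with $s>n-3$. By Lemma \ref{lem_decay}, a countable decomposition of $A$ and Egorov's theorem, there is a uniform $E\subset A$ with $\sigma(E)>0$.

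If $n=3$, any accumulation point of $E$ is spanning. If $n\ge4$, then $\mathcal H^s(E)>0$. As in Federer's argument \cite[Chapter 11]{Giusti}, there are $y\in E$ and $r_j\to0$ such that the sets $r_j^{-1}(E-y)\cap\ol B_{1/4}$ converge in Hausdorff distance to a set of positive $\mathcal H^s$ measure. This limit does not lie in a subspace of dimension $n-3$.
\end{proof}

Until the end of Section \ref{sec_unique}, $E$ is a uniform set and $0$ is a spanning point of $E$. We write $H=H_0$ and $T=T_0$. For $y\in E$ we have, locally uniformly,
\begin{equation}\label{rescaled}
\Delta w_{y,r}=H_y\chi_{D_{y,r}}+O(r^\alpha),\qquad H_y=H+O(|y|^\alpha).
\end{equation}
Since $\dim T_y$ is constant, the angle between $T_y$ and $T$ is $O(|y|^\alpha)$. Lemma \ref{lem_compact} applies to every sequence $w_{y_j,s_j}$ with $y_j\in E$, $y_j\to y$ and $s_j\to0$, and the limits satisfy \eqref{cone} with $H_y$.

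In particular, let $p$ be a limit of $w_{r_j}$ along the sequence in \eqref{spanning}. Both $p$ and $p(\xi^i+\cdot)$ are homogeneous, so $\xi^i\cdot\nabla p=0$. Thus $p$ is planar, its axis is spanned by the $\xi^i$, and $\dim T\ge n-2$.

\subsection{Linearization}

\begin{Lemma}\label{lem_linear}
Let $y_j\in E$ and $s_j\to0$, and let $w_j=w_{y_j,s_j}$ converge to a planar solution with half space $S$. Suppose that $\Delta w_j=H_j\chi_{D_j}+R_j$, where $H_j$ is a homogeneous polynomial of degree $m$ and $|R_j|\le\tau_j$ in $B_R$. Let
\[
U_j=Xw_j,\qquad\text{or}\qquad U_j=\p_{e_j}w_j\ \text{ with }|e_j|\le1,\ \p_{e_j}H_j=0 .
\]
If $\|U_j\|_{L^2(B_R)}\le C\eps_j$ and $\tau_j=o(\eps_j)$, then $(U_j/\eps_j)$ is locally bounded in $B_R$, and a subsequence converges in $H^1_\loc(B_R)$ to an element of $\mathcal H(S)$.
\end{Lemma}

\begin{proof}
Write $U_j=Yw_j$. Then $\Delta Y=Y'\Delta$, where $Y'=X+2$ or $Y'=\p_{e_j}$, and $Y'H_j=0$. Hence $\Delta U_j=Y'(R_j-H_j\chi_{\R^n\setminus D_j})$. If $\zeta\in H^1_0(B_R)$ vanishes a.e.\ outside $D_j$, then so does $\nabla\zeta$, and therefore
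\[
\Big|\int\nabla U_j\cdot\nabla\zeta\Big|\le C\tau_j\|\zeta\|_{H^1}.
\]
Taking $\zeta=\ol{U_j}\varphi^2$ with a cutoff $\varphi$ bounds $U_j/\eps_j$ in $H^1_\loc$. By Lemma \ref{lem_compact}, a weak limit $U$ is harmonic in $S$ and vanishes outside $S$, so $U\in\mathcal H(S)$. The same test function gives
\[
\eps_j^{-2}\int|\nabla U_j|^2\varphi^2\to-\int\ol U\,\nabla U\cdot\nabla\varphi^2=\int|\nabla U|^2\varphi^2,
\]
so the convergence is strong.

Let $N_j$ be the Newtonian potential of $R_j\chi_{B_R}$. Then $U_j-YN_j$ is continuous, harmonic in $D_j\cap B_R$, and bounded by $C\tau_j$ in $B_R\setminus D_j$. Thus $(|U_j-YN_j|-C\tau_j)_+$ is subharmonic, which gives the local bound.
\end{proof}

We now measure how far $w_{y,r}$ is from being planar. Write $\nabla_L$ for the gradient along a subspace $L$. Regard $L^2(B_1)$ as a real Hilbert space, and let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of the map $T\ni e\mapsto\p_ew_r$, with singular directions $e_1,e_2,\dots$. A \emph{deficit} is any of the following functions of $r$:
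\begin{enumerate}
\item[(i)] $\|\nabla_Lw_{y,r}\|$, where $y\in E$, $L\subset T_y$ and $\dim L\ge n-2$;
\item[(ii)] $(\|Xw_r\|^2+\|\nabla_Tw_r\|^2)^{1/2}$;
\item[(iii)] $\|Xw_r\|$, provided that all blowups at $0$ are planar;
\item[(iv)] $(\sum_{i<l}\sigma_i^2\sigma_l^2)^{1/2}$, provided that $\dim T\ge n-1$.
\end{enumerate}
The deficits $g$ are uniformly bounded, and $r^Ng(r)$ is nondecreasing for a fixed $N$. Put $\beta=\alpha/4$ and $g^*(r)=\max(g(r),r^\beta)$. We call $g$ \emph{slowly varying} if $g(\lambda r)/g(r)\to1$ as $r\to0$ for every $\lambda>0$. In that case $g(r)/r^\gamma\to\infty$ for all $\gamma>0$.

\begin{Lemma}\label{lem_dichotomy}
\textup{(a)} There are $C,r_*>0$ such that every deficit satisfies $g(s)\le C(r/s)^{1/4}g^*(r)$ for $s\le r\le r_*$.

\textup{(b)} Every deficit is either $O(r^\gamma)$ for some $\gamma>0$, or slowly varying.
\end{Lemma}

\begin{proof}
Let $g_j$ be deficits, $s_j\to0$ and $\eps_j\ge g_j^*(s_j)$. We claim that along a subsequence
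\begin{equation}\label{series}
\frac{g_j(\lambda s_j)^2}{\eps_j^2}\to\sum_{l\in\mathbb Z}a_l\lambda^{2l}\quad(0<\lambda<1),\qquad a_l\ge0,\quad\sum a_l\le1 .
\end{equation}
We may assume that the corresponding rescalings of $w$ converge, and their limit is homogeneous. If $g_j(s_j)$ has a positive limit, then $g_j(\lambda s_j)$ has the same limit, and \eqref{series} holds with a constant. If $g_j(s_j)\to0$, the limiting solution is planar. For (i)--(iii), \eqref{series} then follows from Lemma \ref{lem_linear} and the orthogonality of homogeneous terms.

For (iv), put $U_{i,j}=\p_{e_i}w_{s_j}/\sigma_i$, with $\sigma_i\neq0$ and $e_i$ taken at scale $s_j$. Then
\begin{equation}\label{gram}
g(\lambda s_j)^2=\sum_{i<l}\sigma_i^2\sigma_l^2\,\mathcal G_\lambda(U_{i,j},U_{l,j}),
\end{equation}
where $\mathcal G_\lambda(U,V)$ is the Gram determinant of $\lambda^{-m-1}U(\lambda\,\cdot)$ and $\lambda^{-m-1}V(\lambda\,\cdot)$. Terms with $\sigma_i\sigma_l=o(\eps_j)$ do not contribute to \eqref{series}. In the others $\sigma_i,\sigma_l\ge cs_j^\beta$, so Lemma \ref{lem_linear} applies. For $U,V\in\mathcal H(S)$ of norm at most $1$, the Cauchy--Binet formula shows that $\mathcal G_\lambda(U,V)$ is a series as in \eqref{series}. This proves the claim.

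Let $A\in(2^{-\beta},2)$, $A\ne1$. We show that for all sufficiently small $r$, uniformly in $g$,
\begin{equation}\label{persist}
g^*(r/2)>Ag^*(r)\quad\Longrightarrow\quad g^*(r/4)>Ag^*(r/2).
\end{equation}
The hypothesis implies $g^*(r/2)=g(r/2)$. If \eqref{persist} fails for $g_j$ at $s_j\to0$, apply \eqref{series} with $\eps_j=g_j(s_j/2)/A$. Then $\sum a_l4^{-l}=A^2$ and $\sum a_l16^{-l}\le A^4$, so $\sum a_l(4^{-l}-A^2)^2\le0$. Thus all $a_l$ vanish, a contradiction.

Deficits are bounded, so for $A>1$ the hypothesis of \eqref{persist} never holds for small $r$. The choice $A=2^{1/4}$ gives (a).

Suppose that $g$ is not $O(r^\gamma)$ for any $\gamma>0$. For each $A\in(2^{-\beta},1)$ the hypothesis of \eqref{persist} then holds for arbitrarily small dyadic $r$, and hence for all small dyadic $r$. So $g^*=g$ and $g(r/2)/g(r)\to1$ along small dyadic $r$. Apply \eqref{series} with dyadic $s_j$ and $\eps_j=g(s_j)$. The computation above with $A=1$ shows that the limit is identically $1$. The convergence is locally uniform in $\lambda$ because $r^Ng(r)$ is monotone. Hence $g$ is slowly varying.
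\end{proof}

\begin{Lemma}\label{lem_vanish}
Let $r_j$ be as in \eqref{spanning}, with $w_{r_j}\to p$. Let $L_j\subset T$ have dimension at least $n-2$, let $v_j\in L_j$ be unit vectors, and suppose that $\|\nabla_{L_j}w_{r_j}\|+r_j^\beta\le C\eps_j$. If $U$ is a limit of $\p_{v_j}w_{r_j}/\eps_j$, then $U^{(l)}=0$ for $l\le m$. If moreover $U=U^{(m+1)}$, then $U$ is a multiple of $\psi_{m+1}$.
\end{Lemma}

\begin{proof}
Let $y=0$ or $y=y_j^i$, and accordingly $\xi=0$ or $\xi=\xi^i$. Choose $L_j'\subset T_y$ at angle $O(r_j^\alpha)$ from $L_j$. Then $\|\nabla_{L_j'}w_{y,r_j/2}\|\le C\eps_j$. Lemma \ref{lem_dichotomy}(a) gives $\|U(\xi+\lambda\,\cdot)\|\le C\lambda^{m+3/4}$ for $\lambda<1/2$. Since $\xi\in\p S$, the odd extension of $U$ vanishes to order $m+1$ at $\xi$. A homogeneous polynomial of degree $m+1$ with this property is invariant along $\xi$.
\end{proof}

\section{Uniqueness of blowups}\label{sec_unique}

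\subsection{Slowly moving solutions}

We first examine the case where $Xw_r$ is close to a multiple of $\psi_{m+2}$. Then $D_r$ resembles a wedge whose opening differs from $\pi$ by about $\|Xw_r\|^{1/3}$. This yields a sign condition, which will allow us to compare two solutions.

\begin{Lemma}\label{lem_wedge}
Let $y_j\in E$, $\eps_j\to0$ and $s_j^\alpha+|y_j|^\alpha\le\tau_j=o(\eps_j)$. Suppose that $w_j=w_{y_j,s_j}$ converges to a planar solution $p$ with axis $L$ and half space $S$, and that in $L^2_\loc(\R^n)$
\[
\nabla_Lw_j/\eps_j\to0,\qquad Xw_j/\eps_j\to A\psi_{m+2},\qquad A\ne0 .
\]
\begin{enumerate}
\item[(a)] Then $H=0$ on $\p S$.
\item[(b)] Let $\tilde w_j$ be a second such sequence, with the same $p,L,A,\eps_j,\tau_j$. Let $D_j,\tilde D_j$ be the rescaled sets, and let $K\subset\R^n\setminus L$ be compact. Then $\re(\ol Hw_j)\ge-\tau_j$ on $K\cap D_j\setminus\tilde D_j$ for large $j$.
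\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $\mu=m+2$, write $x=(\rho e^{i\theta},x'')$, and let $\varphi=\rho^{-\mu}w_j$. By Lemma \ref{lem_linear} both assumed limits hold in $H^1_\loc$. Put $V=(\rho\p_\rho-\mu)w_j=Xw_j-x''\cdot\nabla_Lw_j$. The equation becomes
\[
\p_\theta^2\varphi+\mu^2\varphi=H(\theta)\chi_{D_j}+F,\qquad F=\rho^{-m}\big(O(\tau_j)-\Delta_Lw_j\big)-\rho^{-\mu}(\rho\p_\rho+\mu)V .
\]
Along a subsequence, for a.e.\ $(\rho,x'')$,
\[
F/\eps_j\to-2\mu A\chi_{(0,\pi)}\sin\mu\theta\quad\text{in }L^2(d\theta).
\]
Fix such a circle. On each component $J$ of $\{|\varphi|+|\p_\theta\varphi|>0\}$ we have
\begin{equation}\label{moments}
\int_J(H+F)e^{\pm i\mu\theta}\,d\theta=0 .
\end{equation}
By Lemma \ref{lem_compact}, one component is $(\theta_1,\pi+\theta_2)$ with $\theta_1,\theta_2\to0$, and the others shrink to $\{0,\pi\}$. The functions $He^{\pm i\mu\theta}$ are $\pi$-periodic with mean zero. Hence
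\begin{equation}\label{angles}
\int_{\theta_1}^{\theta_2}H\cos\mu\theta\,d\theta=o(\eps_j),\qquad\int_{\theta_1}^{\theta_2}H\sin\mu\theta\,d\theta=(\pi\mu A+o(1))\eps_j .
\end{equation}
If $H$ did not vanish at $\theta=0$, the first relation would give $\theta_2-\theta_1=o(\eps_j)$, contradicting the second. This proves (a).

(b) By (a) we have $m\ge1$, and after multiplying by a constant, $H=m^{-1}\rho^m\sin m\theta$. Suppose that the inequality fails at points $z_j\in K\cap D_j\setminus\tilde D_j$ with $z_j\to z$. Then $z\in\p S\setminus L$ by Lemma \ref{lem_compact}. By symmetry we may assume that $\theta=0$ at $z$.

\emph{Step 1: the profile near $\theta=0$.} By \eqref{angles}, $A$ is real and
\[
\theta_2^2-\theta_1^2=o(\eps_j),\qquad\theta_2^3-\theta_1^3=(3\pi A+o(1))\eps_j .
\]
So $\theta_1$ and $\theta_2$ have opposite signs, and $\theta_1=(1+o(1))\vartheta_j$, where $\vartheta_j=-(3\pi A\eps_j/2)^{1/3}$. Let
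\[
\Phi_a(t)=\tfrac16(t-a)_+^2(t+2a),\qquad\text{so that }\Phi_a''=t\chi_{\{t>a\}} .
\]
We claim that, as $j\to\infty$ and $\theta\to0$,
\begin{equation}\label{profile}
\rho^{-\mu}w_j=\Phi_{\vartheta_j}(\theta)+o(|\theta|^3+\eps_j).
\end{equation}
On the main arc of our circle this follows from
\[
\varphi(\theta)=\mu^{-1}\int_{\theta_1}^\theta\sin(\mu(\theta-t))\,(H+F)(t)\,dt.
\]
Let $J$ be another component near $0$, and put $M=\sup_J|\theta|$. The sine part of \eqref{moments} gives $|J|M^2\le CM\eps_j$. So $\int_J|H+F|\le C\eps_j$, and $\varphi=o(\eps_j)$ on $J$. Thus \eqref{profile} holds on a dense set of circles. By the local bound in Lemma \ref{lem_linear}, the derivatives of $\varphi$ in $\rho$ and $x''$ are $O(\eps_j)$. Hence \eqref{profile} holds locally uniformly in $(\rho,x'')$, $\rho>0$. It also holds for $\tilde w_j$.

\emph{Step 2: a second blowup.} Write $z_j=z_j'+t_j\nu$, where $z_j'\in\p S$ and $\nu$ is the inner normal of $S$. Let $\rho_*$ be the value of $\rho$ at $z$, and put
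\[
\ell_j=\max(\eps_j^{1/3},|t_j|),\qquad v_j(x)=\frac{w_j(z_j'+\ell_jx)}{\rho_*^{m-1}\ell_j^3}.
\]
Define $\tilde v_j$ likewise. By \eqref{profile}, both sequences converge to $\Phi_a(x_2)$, where $a=\lim\rho_*\vartheta_j/\ell_j$. The correspondingly rescaled $hu_0$ converges to $x_2$, so Lemma \ref{lem_compact} applies. Since $|\Phi_a|+|\Phi_a'|>0$ on $(a,\infty)$ and $z_j\in D_j\setminus\tilde D_j$, we get $t_j/\ell_j\to a$. The definition of $\ell_j$ now shows that $a\ne0$.

\emph{Step 3: the sign.} We adapt the directional monotonicity argument of \cite[Chapter 4]{PSU}. Fix a small $\eta>0$, put $V_j(x)=\re v_j(a\nu+\eta x)/(a\eta^2)$, and let $D_j'$ be the corresponding rescaling of $D$. For large $j$, $V_j$ is close to $\frac12(x_2)_+^2$ in $C^1(\ol B_1)$, and it vanishes in $B_1\cap\{x_2\le-1/4\}$. Moreover $\Delta V_j=P_j\chi_{D_j'}+R_j$, where $P_j$ is $C^1$-close to $1$ and $|R_j|\le C\tau_j/\ell_j$.

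Let $N_j$ be the Newtonian potential of $R_j\chi_{B_1}$, and let $x_0\in D_j'\cap B_{1/2}$. The function
\[
(\p_2-1)(V_j-N_j)+\frac{|x-x_0|^2}{4n}
\]
is superharmonic in $D_j'\cap B_1$. It is positive on $\p B_1$ and at least $-C\tau_j/\ell_j$ on $\p D_j'\cap B_1$. The minimum principle gives $\p_2V_j-V_j\ge-C\tau_j/\ell_j$ at $x_0$, and hence throughout $B_{1/2}$. Integrating from $x_2=-1/4$, we find $V_j\ge-C\tau_j/\ell_j$ at the point corresponding to $z_j$. Since $H(z_j)$ has the sign of $a$, we obtain $\re(\ol Hw_j)(z_j)\ge-o(\tau_j)$, a contradiction.
\end{proof}

\subsection{Power decay along the axis}

\begin{Proposition}\label{prop_axis}
There are $\gamma>0$ and subspaces $L_r\subset T$ of dimension $n-2$ such that $\|\nabla_{L_r}w_r\|=O(r^\gamma)$.
\end{Proposition}

\begin{proof}
We may assume $n\ge3$. Let $r_j$ be as in \eqref{spanning}, with $w_{r_j}\to p$.

\smallskip
\emph{Case 1: $\dim T\ge n-1$.} Then $H$ depends on one variable, and we may assume that it is real. Let $g$ be the deficit (iv). If $g$ decays like a power, so does $\sigma_2\le g^{1/2}$, and we take $L_r\perp e_1$.

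Otherwise $g$ is slowly varying, and $\sigma_2\ge r_j^\beta$ at scale $r_j$. Let $U_1,U_2\in\mathcal H(S)$ be the limits of $\p_{e_i}w_{r_j}/\sigma_i$, $i=1,2$. They are real, because by \eqref{rescaled} their imaginary parts are harmonic in $B_1$ and vanish outside $S$. Lemma \ref{lem_vanish} applies to $U_1$ with $L_j=T$, and to $U_2$ with $L_j=T\cap e_1^\perp$.

Divide \eqref{gram}, at scale $r_j$, by $g(r_j)^2$. In the limit, the constant $1$ is a convex combination of series as in \eqref{series}, in which $\mathcal G_\lambda(U_1,U_2)$ has positive weight. Hence $\mathcal G_\lambda(U_1,U_2)=1$ for $0<\lambda<1$. Letting $\lambda\to0$ gives $\mathcal G_1(U_1^{(m+1)},U_2^{(m+1)})=1$. Since $\|U_i\|\le1$, the $U_i$ are homogeneous of degree $m+1$ and orthonormal. But by Lemma \ref{lem_vanish} both are then real multiples of $\psi_{m+1}$, a contradiction.

\smallskip
\emph{Case 2: $\dim T=n-2$.} Suppose that $\|\nabla_Tw_r\|$ is slowly varying. By Lemma \ref{lem_dichotomy}(b), the deficit (ii) is then slowly varying too. We reach a contradiction by comparing $w$ at two points of $E$.

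\emph{Step 1: the difference starts to grow.} Put $c_j=\|\nabla_Tw_{r_j}\|\ge r_j^\beta$. By Lemma \ref{lem_linear} and slow variation, $\nabla_Tw_{r_j}/c_j$ converges in $H^1_\loc(\R^n)$ to a nonzero limit that is homogeneous of degree $m+1$. By Lemma \ref{lem_vanish}, $\p_ew_{r_j}/c_j\to a(e)\psi_{m+1}$ for $e\in T$, where $a$ is linear and nonzero. Choose $i$ with $a(\xi^i)\ne0$, and put $y_j=y_j^i$ and $\xi_j=y_j/r_j$.

We have $H_{y_j}=H(\xi_j+\cdot)+O(r_j^\alpha)$ on $B_1$. Comparing terms of degree $m-1$ gives $\xi_j\cdot\nabla H=O(r_j^\alpha)$, that is, $\dist(\xi_j,T)=O(r_j^\alpha)$. Define
\[
\delta_{j,s}=w_{y_j,s}-w_s,\qquad d_j(s)=\|X\delta_{j,s}\| .
\]
Integrating $\nabla_Tw_{r_j}$ along a segment, and using that $w_{r_j}$ is bounded in $H^2_\loc$, we get $\delta_{j,r_j}/c_j\to a(\xi^i)\psi_{m+1}$ in $H^1_\loc$. Hence $d_j(\lambda r_j)/c_j\to C_0/\lambda$ locally uniformly for $\lambda\in(0,1]$, with $C_0>0$.

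\emph{Step 2: choice of a scale.} Let $s_j$ maximize $s^{1/2}d_j(s)$ over $(0,r_j]$, and put $\kappa_j=d_j(s_j)$. Then $\kappa_j\to0$ because $E$ is uniform. By Step 1, $s_j/r_j\to0$ and $\kappa_j\ge c(r_j/s_j)^{1/2}c_j$. In particular $\tau_j:=2r_j^\alpha=o(\kappa_j^2)$. Set
\[
w_j=w_{s_j},\qquad\tilde w_j=w_{y_j,s_j},\qquad v_j=(\tilde w_j-w_j)/\kappa_j,\qquad G_j=Xv_j .
\]
For each $\lambda>0$ and large $j$,
\begin{equation}\label{twosided}
\|G_j\|=1,\qquad\|G_j(\lambda\,\cdot)\|\le\lambda^{m+3/2},\qquad\|v_j(\lambda\,\cdot)\|\le2\lambda^{m+3/2}+o(1).
\end{equation}
The last bound follows by integrating $s\p_s\delta_{j,s}=X\delta_{j,s}$ from $\lambda s_j$ to $r_j$.

By Lemma \ref{lem_dichotomy}(a), applied at $0$ and at $y_j$, the functions $\nabla_Tw_j$ and $\nabla_T\tilde w_j$ are $O((r_j/s_j)^{1/4}c_j)=o(\kappa_j)$ in $L^2_\loc$. So $w_j$ and $\tilde w_j$ converge to a common planar solution with axis $T$. From now on $S$ denotes its half space. By Lemma \ref{lem_linear}, $\nabla_Tv_j\to0$ and $\nabla_TG_j\to0$ in $L^2_\loc$. Put $\eps_j=\|Xw_j\|$.

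\emph{Step 3: the case $\eps_j\le C\kappa_j$.} Since the deficit (ii) is slowly varying, $Xw_j/\kappa_j$ is bounded in $L^2_\loc(\R^n)$. By \eqref{twosided}, so is $X\tilde w_j/\kappa_j$. By Lemma \ref{lem_linear}, $G_j$ converges in $L^2_\loc$ to some $G\in\mathcal H(S)$. Then $\|G\|=1$ and $\|G(\lambda\,\cdot)\|\le\lambda^{m+3/2}$ for all $\lambda>0$. This is impossible, because $m+3/2$ is not an integer.

\emph{Step 4: the case $\eps_j/\kappa_j\to\infty$.} By slow variation of the deficit (ii), $Xw_j/\eps_j$ converges to a nonzero element of $\mathcal H(S)$ that is homogeneous of degree $m+2$. This limit is invariant along $T$, so it equals $A\psi_{m+2}$. By \eqref{twosided}, $X\tilde w_j/\eps_j$ has the same limit. Now $\Delta(\tilde w_j-w_j)=H(\chi_{\tilde D_j}-\chi_{D_j})+O(\tau_j)$. Lemma \ref{lem_wedge}(b), applied in both orders, gives
\[
\re(\ol{v_j}\Delta v_j)\ge-C\tau_j/\kappa_j^2=-o(1)
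\]
on compact subsets of $\R^n\setminus T$. For real $\varphi\in C_c^\infty(\R^n\setminus T)$ it follows that
\begin{equation}\label{cacc}
\int|\nabla v_j|^2\varphi^2\le4\int|v_j|^2|\nabla\varphi|^2+o(1).
\end{equation}
So $v_j$ converges in $L^2_\loc(\R^n\setminus T)$ to some $v\in H^1_\loc(\R^n\setminus T)$. This function is invariant along $T$, harmonic in $S$ and zero outside $S$. Thus in $S$ it has the form $\sum_{l\ge1}(a_l\rho^l+b_l\rho^{-l})\sin l\theta$, and \eqref{twosided} forces $v=0$. By \eqref{cacc}, $G_j\to0$ in $L^2_\loc(\R^n\setminus T)$.

Finally, Poincar\'e's inequality on planes parallel to $T$ gives, for small $\lambda$,
\[
\int_{B_1\cap\{\rho<\lambda\}}|G_j|^2\le C\lambda^{2-n}\int_{B_{2\lambda}}|G_j|^2+C_\lambda\int_{B_2}|\nabla_TG_j|^2\le C\lambda^{2m+5}+o(1).
\]
Hence $\|G_j\|\to0$, contradicting \eqref{twosided}. By Lemma \ref{lem_dichotomy}(b), $\|\nabla_Tw_r\|$ decays like a power.
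\end{proof}

\begin{Proposition}\label{prop_unique}
As $r\to0$, $w_r$ converges to a planar solution.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop_axis} all blowups at $0$ are planar, so $\|Xw_r\|$ is a deficit. If it is $O(r^\gamma)$, then $w_r$ converges, since $r\p_rw_r=Xw_r$.

Otherwise it is slowly varying. Let $p=\lim w_{s_j}$ be any blowup, with half space $S$, and put $\eps_j=\|Xw_{s_j}\|$. Let $L_j$ be the subspace of Proposition \ref{prop_axis} at scale $s_j|\log s_j|$. Then $\nabla_{L_j}w_{s_j}/\eps_j\to0$ in $L^2_\loc(\R^n)$. We may assume $L_j\to L$. Choose rotations $O_j\to I$ that fix $T^\perp$ pointwise and take $L$ to $L_j$. They preserve $H$, and composing $w_{s_j}$ with them does not affect the proofs of Lemmas \ref{lem_linear} and \ref{lem_wedge}(a).

As in Step 4 above, $X(w_{s_j}\circ O_j)/\eps_j\to A\psi_{m+2}$ with $A\neq0$. By Lemma \ref{lem_wedge}(a), $H=0$ on $\p S$. A nonzero polynomial vanishes on only finitely many hyperplanes, so there are finitely many blowups. The set of blowups is connected, being the cluster set of a precompact continuous curve. Hence it is a single point.
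\end{proof}

\section{Free boundaries with a steep point}\label{sec_block}

The examples are built from the following lemma. It says that a perturbation of the potential which is small in $C^N$ can create a prescribed slope in a flat free boundary. The use of conformal maps to construct free boundaries is classical; see for instance \cite{Schaeffer}. The new point is that the Cauchy data involve only the square of the height of the boundary. This square can be very regular while the height almost has a corner.

\begin{Lemma}\label{lem_block}
Let $U_0$ be real valued and analytic near $0\in\R$, with
\[
U_0(0)=U_0''(0)=0,\qquad U_0'(0)=1,\qquad U_0'''(0)\ne0 .
\]
Let $\Lambda,\ell,\eps>0$ and $N\in\mathbb N$, and put $Q=(-\ell,\ell)^2$. There are real functions $f\in C_c^\infty((-\ell,\ell))$, $V\in C_c^\infty(Q)$ and $U\in C^\infty(\ol G)$, where $G=\{x_2>f(x_1)\}$, such that $\max|f'|=\Lambda$ and
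\[
\Delta U=VU\ \text{ in }G,\qquad U=U_0(x_2),\quad\nabla U=(0,U_0'(x_2))\ \text{ on }\p G.
\]
Moreover $V=0$ outside $G$, $U=x_2$ outside a compact subset of $Q$, and
\[
\sup|f|+\|U-x_2\|_{C^2(\ol G)}+\|V\|_{C^N}+\|\Delta U\|_{C^N(\ol G)}<\eps .
\]
\end{Lemma}

\begin{proof}
By scaling we may take $\ell=5$. Write $U_0'=1\pm\psi^2$, where $\psi$ is analytic, $\psi(0)=0$ and $\psi'(0)>0$. Fix $\kappa\in C_c^\infty((-3,3))$ with $\kappa(t)=t^2-1$ for $|t|\le2$ and $\kappa\ge0$ for $|t|\ge1$. For small $\theta>0$ and $0<\delta\le1$ put
\[
\eta(t)=\psi^{-1}\big(\theta\sqrt{t^2+\delta^2}\,\kappa(t)\big),\qquad\phi(\zeta)=\zeta+\frac1\pi\int_\R\frac{\eta(t)}{t-\zeta}\,dt .
\]
The function $\phi$ is holomorphic in the upper half plane and smooth up to $\R$. We have $\im\phi=\eta$ on $\R$, and $\phi'\to1$ at infinity. Uniformly in $\delta$, the function $\eta$ is $O(\theta)$ in the Lipschitz norm, and in every $C^M$ norm away from $0$. Hence $\phi-\zeta$ is $O(\theta)$ in the supremum norm, and in every $C^M$ norm on $\{|\zeta|\ge1/8\}$.

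\emph{Step 1: the domain.} The quantity $\inf_\R(\Lambda\re\phi'-|\eta'|)$ is continuous in $\delta$. It is positive for $\delta=1$ if $\theta$ is small. It is negative for small $\delta$, because
\[
\re\phi'(0)=1+\frac1\pi\int\frac{\eta'(t)}t\,dt\le C-c\,\theta\log\frac1\delta .
\]
Choose $\delta=\delta(\theta)$ so that the infimum is zero. It is then attained.

By the maximum principle, $\phi'$ maps the open half plane into the sector $\{|\im z|<\Lambda\re z\}$. So $\re\big((\phi')^p\big)$ is a positive harmonic function for some $p>1$. If $\phi'(t_0)=0$ for a real $t_0$, this function is $O(|\zeta-t_0|^p)$, contrary to Hopf's lemma. Thus $\re\phi'>0$ on the closed half plane. It follows that $\phi$ is a diffeomorphism onto $\ol G$, where $f$ is defined by $f(\re\phi(t))=\eta(t)$. By the choice of $\delta$, $\max|f'|=\Lambda$.

We have $\sup|f|=O(\theta)$, and $f=0$ for $|x_1|\ge4$. On $\{|x_1|\ge5/4\}$ the function $f$ is nonnegative and is $O(\theta)$ in every $C^M$ norm.

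\emph{Step 2: an exact solution near the origin.} The polynomial
\[
\Pi(\zeta)=\pm\theta^2(\zeta^2+\delta^2)(\zeta^2-1)^2
\]
satisfies $1+\Pi=U_0'(\eta)$ on $[-2,2]$. Let $U_1$ be the harmonic function in $G$ with
\[
\p_2U_1+i\p_1U_1=1+\Pi\circ\phi^{-1},\qquad U_1(\phi(0))=U_0(\eta(0)).
\]
It has the required Cauchy data on $\phi([-2,2])$. On bounded sets $U_1-x_2$ is $O(\theta)$ in $C^1$, and in every $C^M$ outside $B_{1/4}$. On $[-2,2]$ we have $|\Pi'|=|U_0''(\eta)\eta'|\le C\theta|\phi'|$. The maximum principle for $\Pi'/\phi'$ in the half disc of radius $2$ shows that also $\nabla^2U_1=O(\theta)$.

\emph{Step 3: gluing.} For $|x_1|\ge5/4$, solve the Cauchy problem for the Laplace equation by a formal series $x_2+\sum_{i\ge0}a_i(x_1)(x_2-f(x_1))^i$. The coefficients are determined recursively. Each is $O(\theta)$ in every $C^M$ and vanishes for $|x_1|\ge4$. Borel's construction gives a smooth $U_2$ with this Taylor series, equal to $x_2$ for $|x_1|\ge4$, with $U_2-x_2=O(\theta)$ in $C^{2N+4}$. For the last bound, use fixed cutoffs in the terms with $i\le2N+4$, and make the other terms as small as needed.

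Take $\omega\in C_c^\infty((-7/4,7/4))$ with $\omega=1$ on $[-3/2,3/2]$, and set
\[
U=x_2+\omega(x_2)\big[\omega(x_1)(U_1-x_2)+(1-\omega(x_1))(U_2-x_2)\big].
\]
The functions $U_1$ and $U_2$ have the same Taylor series on $\p G\cap\{5/4\le|x_1|\le7/4\}$. Hence $U$ has the required Cauchy data, and $\Delta U$ vanishes to infinite order on $\p G$. Also $\Delta U=0$ in $G\cap[-\frac32,\frac32]^2$, and $\Delta U=O(\theta)$ in $C^{2N+2}(\ol G)$.

In $G\setminus(-\frac54,\frac54)^2$ we have $U\ge c\,(x_2-f(x_1))$, because $\p_2U\ge1/2$ and $U\ge0$ on the adjacent part of $\p G$. Put $V=\Delta U/U$ in this region and $V=0$ elsewhere. By Taylor's formula and the Leibniz rule, $V$ is smooth and $\|V\|_{C^N}=O(\theta)$. It remains to take $\theta$ small.
\end{proof}

\section{Proofs of main theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_fb}]
Parts (a)--(c) are Lemma \ref{lem_decay}. Let $A$ be the set of points $y\in\p D\cap\Omega$ that are not full and at which $w_{y,r}$ does not converge to a planar solution. This is a Borel set. Indeed, $w_{y,r}$ is continuous in $(y,r)$ on each level set of $m$, and invariance along some $(n-2)$-plane is a closed condition.

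If $A$ were larger than claimed in (d), Lemma \ref{lem_uniform} would give a uniform subset of $A$ with a spanning point. This contradicts Proposition \ref{prop_unique}. Finally, convergence to a planar solution implies flatness by Lemmas \ref{lem_compact} and \ref{lem_planar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The scattered wave $w$ is $C^1$. It vanishes in the connected set $\R^n\setminus\ol D$, whose closure is $\R^n\setminus D$. Near any point of $\p D\cap\Omega$ we can extend $h$ to a H\"older continuous function without zeros. Then $w$ solves \eqref{fbp} in a small ball, with $b=k^2+q$ and with $-h$ in place of $h$. Countably many such balls cover $\p D\cap\Omega$, and Theorem \ref{thm_fb} applies in each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_model}]
Let $K\ni0$ be a Cantor set, and let $I_1,I_2,\dots$ be the bounded components of $\R\setminus K$. Fix $\Lambda>0$. Apply Lemma \ref{lem_block} with
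\begin{equation}\label{parameters}
N=j,\qquad\ell\le|I_j|/4,\qquad\eps\le2^{-j}|I_j|,
\end{equation}
and translate the resulting $f_j,U_j,V_j$ to the midpoint of $I_j$. The function $f=\sum f_j$ has Lipschitz constant $\Lambda$ and is smooth outside $K$. Since $|f_j|\le2^{2-j}\dist(\cdot,K)$, it is differentiable at each point of $K$, with derivative $0$. Every neighbourhood of such a point contains some $I_j$, and hence a point where $|f'|=\Lambda$. So the graph of $f$ is not $C^1$ near any point of $K$.

Let $D$ be the epigraph of $f$. Let $U=U_j$ in the $j$th square and $U=x_2$ elsewhere in $D$. We make this construction with $U_0(s)=s-s^3/6$, and put $w=(U-U_0(x_2))\chi_D$ and $R=\sum V_jU_j$. The last series converges in every $C^N$. The equation $\Delta w=(x_2+R)\chi_D$ holds if only finitely many squares are used. By dominated convergence it holds in the limit, and then $w\in C^1$ by elliptic regularity.
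\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
Write $x=(x_1,x')$ and $\rho=|x'|$. Let $u_0=u_0(\rho)$ be a radial solution of the Helmholtz equation in $\R^{n-1}$ with $u_0(0)>0$, and let $\rho_0$ be its first zero. Put $s=\rho_0-\rho$. For $u=\rho^{1-n/2}U(x_1,s)$, the equation $(\Delta+k^2+h)u=0$ is equivalent to
\begin{equation}\label{reduced}
(\p_1^2+\p_s^2)U=(h_0-h)U,\qquad h_0(\rho)=\frac{(n-2)(n-4)}{4\rho^2}-k^2 .
\end{equation}
In particular $U_0(s)=\rho^{n/2-1}u_0$ satisfies $U_0''=h_0U_0$. Normalize $u_0$ so that $U_0'(0)=1$. Then $U_0(0)=U_0''(0)=0$ and $U_0'''(0)=h_0(\rho_0)<0$. The last inequality is clear for $n\le4$. For $n\ge5$ it holds because $h_0$ is decreasing, while $U_0$ is positive for $0<\rho<\rho_0$ and vanishes at both ends, so that it is not convex.

We first build a smooth non-scattering obstacle, defining the contrast from a positive solution as in \cite{SS21}. Let $D_0\subset\{\rho<\rho_0\}$ be a smooth bounded convex domain of revolution that agrees with this cylinder over a neighbourhood of a compact interval $I\supset K$. Let $h_1\in C^\infty(\R^n)$ be negative and equal to $h_0$ for $\rho$ near $\rho_0$.

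By Borel's lemma there is a real $u\in C^\infty(\ol{D_0})$, with the same Cauchy data as $u_0$, such that $(\Delta+k^2+h_1)u$ vanishes to infinite order on $\p D_0$. Near $I\times\{\rho=\rho_0\}$ we may take $u=\rho^{1-n/2}s$, which is an exact solution by \eqref{reduced}. Let $d=\dist(\cdot,\p D_0)$. In $D_0$ we have $u_0\ge cd$ and $u-u_0=O(d^2)$. After modifying $u$ away from the boundary we therefore have $u\ge cd$ in $D_0$. The function $h=-k^2-\Delta u/u$, extended by $h_1$ outside $D_0$, is then smooth. It equals $h_0$ near $I\times\{\rho=\rho_0\}$.

Now insert the squares of the previous proof in the $(x_1,s)$ plane, using the present $U_0$ and $K$, and taking $\ell$ and $\eps$ in \eqref{parameters} sufficiently small. That is, near $I\times\{\rho=\rho_0\}$ we replace $D_0$ by $\{s>f(x_1)\}$, $u$ by $\rho^{1-n/2}U$, and $h$ by $h_0-\sum V_j$. The new contrast is smooth, and it is negative on the boundary of the new obstacle $D$. The properties of $f$ give the assertions about $\p D$.

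By \eqref{reduced} and dominated convergence, $w=(u-u_0)\chi_D$ satisfies $(\Delta+k^2+h\chi_D)(u_0+w)=0$ in $\R^n$. Since $w$ has compact support, it is outgoing and its far field pattern vanishes.
\end{proof}

\begin{Remark}\label{rem_index}
In this example $h=h_0(\rho_0)$ on $\Gamma$, which is $-k^2$ when $n=2$. Any other real value $h_*\ne0$ is possible if $h$ is only required to be Lipschitz. Put $\kappa=h_*-h_0(\rho_0)$, and let $F''=-\kappa F$ with $F(0)=0$ and $F'(0)=1$. Apply Lemma \ref{lem_block} to $F^{-1}\circ U_0$, whose third derivative at $0$ is $h_*$. Use $F(U)$ in place of $U$, and choose $h_1$ without zeros and equal to $h_0+\kappa$ near $\rho=\rho_0$. Then \eqref{reduced} holds with
\[
h=h_0+\kappa|\nabla U|^2-\frac{UF'(U)}{F(U)}\sum V_j,
\]
which is Lipschitz on $\ol D$ by the $C^2$ bound in Lemma \ref{lem_block}.
\end{Remark}

\end{document}
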